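\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}

\begin{document}

\title[Heegaard splittings and valleys]{Heegaard splittings and valleys of the product map of Morse functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Takao bounded the Reidemeister--Singer distance between two Heegaard splittings by the sum of the genera plus half the number of cusp points of a product map of Morse functions.
We give a short proof of this bound.
Instead of deforming one function into the other, we construct a single graph whose regular neighborhood is a stabilization of both splittings.
\end{abstract}

\maketitle

\section{Introduction}

Every closed orientable connected $3$-manifold $M$ is the union of two handlebodies with common boundary, and such a description is called a {\it Heegaard splitting}.
Two splittings of $M$ can be joined by stabilizations and destabilizations, and the least number of moves needed is their {\it Reidemeister--Singer distance}.
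(The definitions are in Section \ref{Heegaard}.)

Let $F,G:M\to{\mathbb R}$ be Morse functions which represent the splittings $(\Sigma,V^-,V^+)$ and $(T,W^-,W^+)$ in the sense of Section \ref{Morse}.
Throughout, each function has exactly one critical point of index zero and one of index three, and the map $F\times G:M\to{\mathbb R}^2$ is stable.
Write ${\rm g}(\cdot)$ for the genus and $c(F\times G)$ for the number of cusp points.
Our purpose is to give a short proof of the following theorem from \cite{takao}.

\begin{Thm}[Takao]\label{main-1}
The splittings $(\Sigma,V^-,V^+)$ and $(T,W^-,W^+)$ have Reidemeister--Singer distance at most ${\rm g}(\Sigma)+{\rm g}(T)+c(F\times G)/2$.
\end{Thm}

The original proof belongs to the theory of the {\it graphic}, the image of the singular set of $F\times G$, which goes back to Rubinstein--Scharlemann \cite{rubinstein-scharlemann} and Kobayashi--Saeki \cite{kobayashi-saeki}.
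Johnson \cite{johnson1} followed a path of functions from $F$ to $G$ and bounded the distance in terms of inflection points and cusps of the graphic.
Takao shears the graphic progressively until Johnson's theorem applies, and determines case by case which critical points are born or cancelled on the way.

We use neither Johnson's theorem nor a path of functions.
On each level surface of $F-G$, the functions $F$ and $G$ have the same local minima, and these trace out curves which we call {\it valleys}.
We complete the valleys to a graph by adding arcs along which $F$ and $G$ both decrease.
For either function, a regular neighborhood of this graph gives the represented splitting, stabilized once for each noncritical vertex with two downward edges.
Counting these vertices proves the theorem.
The only inputs are elementary Morse theory, Sard's theorem and the local forms of a stable map.

Several ideas come from earlier work.
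Descending spines of Morse functions appear in \cite{johnson1}.
Common stabilizations are obtained from a union of spines by Lee \cite{lee} and by Johnson \cite[Section 1]{johnson2}, who relies on a result of Lei \cite{lei}.
Our Lemma \ref{graph} is a variant of the sliding argument in \cite{johnson2}, proved here without Lei's result.
The valleys along which $F$ and $G$ vary oppositely are the local Pareto minima studied by Smale \cite{smale} and Wan \cite{wan}.
The vertices we count turn out to be the points at which Takao's shear changes the splitting, and the final averaging is also his.
Our contribution is the graph that serves both functions at once.

\section{Heegaard surfaces and splittings}\label{Heegaard}

We write a Heegaard splitting as an ordered triple $(\Sigma,V^-,V^+)$, where $V^\pm$ are the handlebodies and $\Sigma$ is their common boundary, the {\it Heegaard surface}.
Splittings are considered up to isotopies respecting the order.
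A {\it stabilization} transfers to $V^-$ a regular neighborhood of a properly embedded arc in $V^+$ that is parallel into $\Sigma$, and a {\it destabilization} is the inverse move.
Equivalently, a stabilization is a connected sum with the genus one splitting of $S^3$, so it commutes with {\it flipping}, the exchange of $V^-$ and $V^+$.
The distance between two Heegaard surfaces is defined like that between splittings, but with the order forgotten.

These distances are finite by Reidemeister \cite{reidemeister} and Singer \cite{singer}.
Hass--Thompson--Thurston \cite{hass-thompson-thurston} found splittings whose distance is the sum of their genera, and Takao conjectured in \cite{takao} that it is never larger.
Johnson's preprint \cite{johnson2} gives a larger linear bound in the genera alone.
We do not address the conjecture, but our argument also yields the second theorem of \cite{takao}.

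\begin{Thm}[Takao]\label{main-2}
The surfaces $\Sigma$ and $T$ have Reidemeister--Singer distance at most ${\rm g}(\Sigma)+{\rm g}(T)+c(F\times G)/4$.
\end{Thm}

\section{Morse functions}\label{Morse}

Let $m$ be the minimum point of $F$.
A vector field $X$ is {\it gradient-like} if $XF<0$ away from the critical points and $X$ is the negative Euclidean gradient in Morse coordinates near each of them.
Suppose that both trajectories leaving each critical point of index one end at $m$, as they do for generic $X$.
Together with $m$ and these critical points, they form a bouquet of circles $K$.
A regular neighborhood $V^-$ of $K$ is the union of the $0$-handle and the $1$-handles once the handles are ordered by index, so it determines a splitting $(\Sigma,V^-,V^+)$.
This is the splitting that $F$ {\it represents}.
It does not depend on $X$ and is unchanged by small perturbations of $F$, because such changes alter $K$ only by isotopies and edge slides.
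The genus of $\Sigma$ is the number of critical points of index one, and $-F$ represents the flipped splitting.
(For this standard background see \cite[Sections 3, 4]{milnor}, \cite[Section 3]{johnson1} and \cite[Sections 1, 2]{laudenbach}.)

We will use the {\it Morse lemma with parameters}: if $f(u,w)$ is smooth and $f(0,\cdot)$ has a nondegenerate critical point at $w=0$, then a local change of the coordinates $w$, depending on $u$, puts $f$ in the form $k(u)+\sum\pm w_i^2$.

A {\it graph} in $M$ will be finite and embedded, with smooth edges that leave each vertex in distinct directions.
An edge at a vertex is {\it downward} or {\it upward} if $F$ decreases or increases along it away from that vertex.
We call a graph $\Gamma$ {\it adapted} to $F$ if:
\begin{enumerate}
\item[(A1)] $F$ has nonzero derivative along the interior of each edge.
\item[(A2)] $\Gamma$ contains the critical points of indices zero and one, and no others.
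Near each of them, $\Gamma$ is a smooth curve along which $F$ has a nondegenerate minimum or maximum, respectively.
\item[(A3)] Each noncritical vertex either has exactly one downward edge, or has just two edges, both downward.
In the second case it is called a {\it peak}.
\end{enumerate}

\begin{Lem}\label{graph}
If $\Gamma$ is adapted to $F$ and has $n$ peaks, then a regular neighborhood of $\Gamma$ is isotopic to the handlebody obtained from $V^-$ by $n$ stabilizations.
\end{Lem}

\begin{proof}
Enlarge the vertex $m$ to a small ball $B$ which is a sublevel set of $F$.
Near each noncritical vertex, use $F$ as a height coordinate and straighten the edges, keeping them monotone.

Take a lowest vertex outside $B$ that has an upward edge.
It has exactly one downward edge $e$, and $e$ reaches $B$ because the vertex is lowest.
Slide the upward edges along $e$ to $\partial B$, keeping them parallel to $e$ and hence monotone.
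Repeat until no vertex outside $B$ has an upward edge, and then retract the edges with a free upper end.
These moves preserve the regular neighborhood up to isotopy.
What remains outside $B$ is a family of disjoint arcs with ends on $\partial B$.
Each has a single maximum, which is a critical point of index one or a peak.

Let $\alpha_1,\dots,\alpha_n$ be the arcs through the peaks.
The two edges at the peak of $\alpha_j$ span a small triangle $\Delta_j$ whose base $a_j$ lies in a level set $F=h_j$.
Number the arcs so that $h_1\leq\dots\leq h_n$.
By a partition of unity, choose a gradient-like field $X$ tangent to all the arcs outside the triangles.
This is possible at a critical point of index one because there are Morse coordinates having the arc as an axis: make the arc the $x$-axis, apply the Morse lemma to $x$ with parameters $(y,z)$, and then apply it to $(y,z)$.
We may now take $V^-$ to be the union of $B$ and thin $1$-handles along the arcs through the critical points, shaped so that $X$ points into $V^-$ along $\Sigma$.

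Every nonconstant trajectory enters $V^-$, except the finitely many that end at critical points of index two.
Bend $\Delta_j$ slightly so that $a_j$ misses those and stays in its level set.
Flowing $a_j$ down to $\Sigma$ then sweeps out an embedded rectangle.
Its union with $\Delta_j$ is a disk $D_j\subset V^+$ bounded by $\alpha_j$ and an arc in $\Sigma$.
For $i>j$, the part of $\alpha_i$ in $\{F\leq h_j\}$ lies on trajectories that cross the level $h_j$ outside $a_j$, so $D_j$ misses $\alpha_i$.
Hence, when thin neighborhoods of $\alpha_n,\dots,\alpha_1$ are added to $V^-$ in this order, each step is a stabilization.
The result is the required regular neighborhood.
\end{proof}

\section{Stable maps}\label{Stable}

Put $\varphi=F\times G$ and let $S$ be its singular set.
We use stability only through the following local description (see \cite{levine}).
Near each point of $S$, there are coordinates $(u,x,y)$ on $M$ and $(s,t)$ on the plane in which $s=u$ and
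$$t=x^2+y^2,\qquad t=x^2-y^2\qquad\text{or}\qquad t=y^2+ux-x^3.$$
The point is called a {\it definite fold point}, an {\it indefinite fold point} or a {\it cusp point}, respectively.
Thus $S$ is a closed $1$-manifold on which $d\varphi$ has rank one, and $\varphi|_S$ is an immersion at fold points.
Near a cusp point, $S=\{(3x^2,x,0)\}$ is definite for $x<0$ and indefinite for $x>0$.

The image of $d\varphi$ defines a smooth map $S\to{\mathbb R}P^1$.
The critical points of $F$, $G$, $F-G$ and $F+G$ are the preimages of four distinct lines under this map.
By Sard's theorem, after composing $\varphi$ with an arbitrarily small rotation, these lines are regular values and are not attained at cusp points.
The rotation changes neither the represented splittings nor the number of cusp points.
We therefore assume from now on:
\begin{enumerate}
\item[$(*)$] Each of $F$, $G$, $F-G$, $F+G$ has finitely many critical points, and none of them is a cusp point.
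\end{enumerate}
At a cusp point we then have $dF=\kappa\,dG$ with $\kappa\neq0$.
We call the cusp point {\it positive} or {\it negative} according to the sign of $\kappa$.

Put $H=F-G$ and call its level sets {\it slices}.
On a slice, $F$ and $G$ differ by a constant.
Away from the critical points of $H$, the slices are surfaces, and the critical points of $F$ on the slices are exactly the points of $S$.

Let $z$ be a fold point with $dH\neq0$.
The slice through $z$ is the preimage of a line transverse to the $s$-axis, so $t$ is a regular parameter on that line.
Hence $(x,y)$ are coordinates on the slice, and there $F$ is a function of $x^2\pm y^2$ with nonzero derivative.
The Morse lemma with parameter $H-H(z)$ now gives new coordinates centered at $z$ in which, up to additive constants,
\begin{equation}\label{model}
F=k(u)\pm x^2\pm y^2,\qquad G=F-u.
\end{equation}
Here $S$ is the $u$-axis, and the two signs agree exactly when $z$ is definite.

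Let $E\subset S$ be the finite set consisting of the cusp points and the critical points of $F$, $G$ and $H$.
On each component of $S\setminus E$, both $F$ and $G$ have nonzero derivative, so the component is an open arc.
The signs in (\ref{model}) are constant along it.
We call it a {\it valley} if both signs are $+$, and a {\it ridge} if both are $-$.
Let $C$ be the closure of the union of the valleys, regarded as a graph with vertex set $E\cap C$.

\begin{Lem}\label{critical}
Let $z$ be a critical point of $F$.
\begin{enumerate}
\item If $z$ has index zero, then $z\in C$. If it has index two or three, then $z\notin C$.
\item If $z\in C$, then near $z$ the graph $C$ is a smooth curve on which $G$ has nonzero derivative. On it, $F$ has a nondegenerate minimum if the index is zero and a nondegenerate maximum if the index is one.
\item If $z\notin C$ has index one, there is a smooth curve on which both $F$ and $G$ have a nondegenerate maximum at $z$.
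\end{enumerate}
The same statements hold with $F$ and $G$ exchanged.
\end{Lem}

\begin{proof}
In (\ref{model}) we have $k'(0)=0$ and $k''(0)\neq0$.
The point $z$ lies in $C$ exactly when both signs are $+$, and then $C$ is locally the $u$-axis.
This gives (1) and (2).
For (3), take whichever of the $x$- and $y$-axes has the sign $-$.
Exchanging $F$ and $G$ changes neither the slices nor the valleys.
\end{proof}

\begin{Lem}\label{cusp}
At each cusp point $z$ there ends either one valley or one ridge, but not both.
In the first case, there is a smooth arc leaving $z$ in the direction opposite to the valley, along which $F$ and $G$ have negative derivatives except at $z$.
\end{Lem}

\begin{proof}
The first statement holds because just one side of $z$ in $S$ is definite.
In the cusp coordinates, write the vector $(1,1)$ at $\varphi(z)$ as $a\partial_s+b^3\partial_t$.
By $(*)$, we have $b\neq0$.
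The arc $\tau\mapsto(-a\tau^3,b\tau,0)$, $\tau\geq0$, has image
$$(s,t)=-\tau^3(a,b^3)+O(\tau^4),$$
so along it each of $F$ and $G$ equals its value at $z$ minus $\tau^3+O(\tau^4)$.
This gives the derivatives for small $\tau>0$.
Near a point on the definite side $x<0$, the image of $\varphi$ lies on the side of $\varphi(S)$ where $t$ is larger.
For a valley, $(1,1)$ points to that side.
Hence $b>0$, and the arc leaves $z$ along the positive $x$-axis, opposite to the valley.
\end{proof}

\section{Building the graph}\label{Building}

A {\it drain} is a smooth arc which ends on a valley, is not tangent to the valley there, and has $F$ and $G$ decreasing with nonzero derivatives along its interior.
In particular, its interior contains no critical point of $F$ or $G$.

\begin{Lem}\label{drain}
Let $\gamma$ be a smooth arc starting at $z$, along which $F$ and $G$ have negative derivatives except possibly at $z$.
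Then an initial segment of $\gamma$ extends to a drain, whose end can be chosen outside any given finite set.
\end{Lem}

\begin{proof}
Having negative derivatives is an open condition.
By bending $\gamma$ away from $z$, we can thus move its end to any point $w$ of a nonempty open set.
Choose $w$ in a slice $L$ that misses $E$ and the given finite set.
Then $L$ is a closed surface, and $F|_L$ is a Morse function by (\ref{model}).
For generic $w\in L$, the trajectory from $w$ of a gradient-like field of $F|_L$ ends, as a radial segment, at a local minimum of $F|_L$.
That is a point of a valley, and the valley is transverse to $L$.
Both functions decrease along the trajectory, since $F-G$ is constant on $L$.
Append it to $\gamma$ and round the corner, using the convexity of the set of vectors on which $dF$ and $dG$ are negative.
\end{proof}

We define $\Gamma$ by adding the following drains to $C$.
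\begin{enumerate}
\item[(a)] At each critical point of $F$ or $G$ that has index one and is not in $C$, add two drains, which begin along the two halves of the curve in Lemma \ref{critical}(3).
\item[(b)] Consider each cusp point in $C$ and each critical point of $H$ in $C$.
If $F$ or $G$ has no downward edge of $C$ there, add one drain.
At a cusp point it begins as in Lemma \ref{cusp}.
At a critical point of $H$ we have $dF=dG\neq0$, and it begins in any direction with $dF<0$.
\end{enumerate}
Choose the drains to have distinct ends.
Sufficiently near its endpoints, a drain meets $C$ and the other drains only in those endpoints.
(At the start of a drain in (b), one of the functions decreases along the drain and increases along $C$.)
Since $M$ is three-dimensional, a small perturbation away from the endpoints makes the interiors of the drains disjoint from $C$ and from one another.
Thus $\Gamma$ is a graph, whose vertices are those of $C$ and the endpoints of the drains.

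\begin{Lem}\label{peaks}
The graph $\Gamma$ is adapted to both $F$ and $G$.
Each critical point in {\rm (a)} and each negative cusp point in $C$ is a peak for exactly one of the two functions, and there are no other peaks.
\end{Lem}

\begin{proof}
Condition (A1) holds by construction, and (A2) follows from Lemma \ref{critical}.
We check (A3) at each kind of vertex.
\begin{itemize}
\item At the end of a drain, the valley supplies one downward edge for each function, and the drain is upward for both.
\item At a critical point of $F$ or $G$ in $C$, the other function has exactly one downward edge, by Lemma \ref{critical}(2).
\item A critical point in (a) is a peak for the other function.
\item At a critical point of $H$ in $C$, the two functions have the same nonzero derivative along $S$.
At a positive cusp point in $C$, they vary in the same direction along the only valley there.
In both cases they have the same downward edges in $C$, and at most one.
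If they have none, (b) supplies one.
\item At a negative cusp point in $C$, the valley is downward for exactly one function, and (b) adds a drain that is downward for both.
The point is a peak for that function, and the other function has exactly one downward edge.\qedhere
\end{itemize}
\end{proof}

\section{Proof of the theorems}\label{Proof}

Let $n(F,G)$ be the number of negative cusp points at which a valley ends.
There are at most ${\rm g}(\Sigma)+{\rm g}(T)$ critical points in (a).
By Lemmas \ref{graph} and \ref{peaks}, a regular neighborhood of $\Gamma$ gives a common stabilization of $(\Sigma,V^-,V^+)$ and $(T,W^-,W^+)$, and the total number of stabilizations on the two sides is at most
\begin{equation}\label{bound}
{\rm g}(\Sigma)+{\rm g}(T)+n(F,G).
\end{equation}
So (\ref{bound}) bounds the distance between the splittings.
Our hypotheses, including $(*)$, also hold for the other three pairs $(\pm F,\pm G)$.

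Replacing $(F,G)$ by $(-F,-G)$ flips both splittings, which does not change their distance.
It exchanges valleys and ridges and preserves the signs of the cusp points.
By Lemma \ref{cusp}, the sum $n(F,G)+n(-F,-G)$ is therefore the number of negative cusp points.
One of its two terms is at most $c(F\times G)/2$, and the bound (\ref{bound}) for that pair proves Theorem \ref{main-1}.

Replacing $G$ by $-G$ reverses the signs of the cusp points, so
$$n(F,G)+n(-F,-G)+n(F,-G)+n(-F,G)=c(F\times G).$$
All four pairs represent the same Heegaard surfaces $\Sigma$ and $T$.
One of the four terms is at most $c(F\times G)/4$, and the bound (\ref{bound}) for that pair proves Theorem \ref{main-2}.
\qed

\end{document}
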